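\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tGL}{\widetilde{\operatorname{GL}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The algebraic hull via the Hopf argument]{The algebraic hull of the Kontsevich--Zorich cocycle via the Hopf argument}
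\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eskin, Filip, and Wright that computes the algebraic hull of the Kontsevich--Zorich cocycle, in both absolute and relative cohomology. Variations of Hodge structure are replaced by the Hopf argument and a convolution.
\end{abstract}

\maketitle

\section{Introduction}

The group $\GL_2^+(\bR)$ acts on every stratum of translation surfaces. By the work of Eskin, Mirzakhani, and Mohammadi \cite{EM,EMM}, its orbit closures are affine invariant submanifolds: they are linear in period coordinates, and their unit area parts have finite invariant volume.

Transporting cohomology classes along orbits defines the Kontsevich--Zorich cocycle. Its algebraic hull records how far the cocycle can be simplified by a measurable change of basis. Eskin, Filip, and Wright \cite{EFW} computed the hull over every orbit closure, and went on to prove finiteness theorems for orbit closures. This paper gives a more elementary proof of their computation.

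The difficulty is that the change of basis is only measurable. In \cite{EFW} this is overcome with Filip's theorem that invariant tensors are polynomial, which rests on a theorem of the fixed part and on Deligne semisimplicity along Teichm\"uller disks \cite{Fil16a}. Relative cohomology is treated separately, using the splitting of mixed Hodge structures from \cite{Fil16b}, and the necessary information about monodromy comes from \cite{Fil17,Wri}. Baron's recent extension of Filip's theorem to products of strata \cite{Bar} also goes through Hodge theory.

None of those results is used below. Beyond period coordinates, we need only two facts about translation surfaces: the existence of the finite ergodic measure, and Forni's inequality $\lambda_2<1$.

\head{Detailed statements.}
Let $\cM$ be an affine invariant submanifold. It carries the flat bundles $H^1_{rel}$ and $H^1$ of real relative and absolute cohomology, and the projection $p:H^1_{rel}\to H^1$. At a surface $(X,\omega)$, the classes $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ span the tautological plane $T\subset H^1_{rel}$. The same name is used for $p(T)\subset H^1$. For a flat bundle $V$, write $A_V$ for the algebraic hull of parallel transport along $\GL_2^+(\bR)$-orbits, and $G_V$ for the real Zariski closure of monodromy.

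\begin{thm}[{\cite[Theorem 1.1]{EFW}}]\label{T:hull}
Let $V$ be a flat subbundle of $H^1$ or of $H^1_{rel}$ over $\cM$. If $V$ contains the tautological plane, then $A_V$ is the subgroup of $G_V$ preserving that plane. Otherwise $A_V=G_V$.
\end{thm}

The main step holds for every flat bundle, with no assumption of semisimplicity or integrability. This is why relative cohomology needs no separate regularity argument.

\begin{thm}\label{T:poly}
Let $W$ be a flat real vector bundle of finite rank over $\cM$, and let $L\subset W$ be a measurable line subbundle that is parallel along $\GL_2^+(\bR)$-orbits. Then on the universal cover of $\cM$, in a flat trivialization, $L$ is spanned almost everywhere by one vector-valued polynomial in the real and imaginary parts of the periods.
\end{thm}

Here is the idea. Write the periods as $x+iy$. Let $\xi(x)$ be the span of the lines $L(x,y)$ as $y$ varies, and define $\eta(y)$ symmetrically. The Hopf argument shows that
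\[
L(x,y)=\xi(x)\cap\eta(y).
\]
Applying a shear, $L(x,y)$ is also the intersection of a subspace depending on $x-y$ with one depending on $y$. Hence $\xi$ is spanned by convolutions, and each convolution gains a derivative. Once $\xi$ is smooth, we differentiate the relation $L(x,y)\subset\xi(x+sy)$ at $s=0$, and this produces polynomials in $y$.

\head{Sources of the ideas.}
The passage from polynomials to the hull by taking a Zariski closure is that of \cite[\S3]{EFW}. Proposition~\ref{P:transv} recovers monodromy results of \cite{Fil17} and \cite[\S4]{EFW}; transvections and Forni's inequality both appear in the latter. Proposition~\ref{P:meet} takes the place of Ledrappier's invariance principle \cite{Led}, as used in \cite{EM,Fil16a}, and its proof borrows from Furstenberg's study of measures that give no mass to proper subspaces \cite{Fur}. Integrating over a parameter is a standard way to smooth solutions of functional equations \cite{Jar}, and the gain of a derivative comes from the mechanism behind velocity averaging \cite{GLPS}. The differentiation step adapts Timorin's argument for smooth maps that take lines to plane curves \cite[Proposition 2.1]{Tim}.

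\head{Organization.}
Section~\ref{S:setup} fixes notation and lists the results we quote. Section~\ref{S:spans} contains the dynamics, and Section~\ref{S:poly} proves Theorem~\ref{T:poly}. Section~\ref{S:mono} finds transvections in the Zariski closure of monodromy, and Section~\ref{S:hull} proves Theorem~\ref{T:hull}.

\section{Algebraic hulls}\label{S:setup}

\subsection{Setup}
We regard $\cM$ as a connected orbifold immersed in a stratum with labeled zeros. Let $\tM$ be its universal cover, which is a manifold, and let $\Gamma$ be the deck group. We use the same letter for a flat bundle and for its fiber, which is a representation of $\Gamma$. The intersection form on $H^1$ and its pullback to $H^1_{rel}$ are both written $\ip{\cdot}{\cdot}$.

The real and imaginary parts of the periods give a $\Gamma$-equivariant local diffeomorphism
\[
(x,y):\tM\to E\times E,
\]
where $E\subset H^1_{rel}$ is the real tangent space of $\cM$. The area is $\ip xy>0$, and $\cM_1$, $\tM_1$ denote the unit area loci. ``Almost everywhere'' refers to Lebesgue measure.

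The universal cover $\tGL$ of $\GL_2^+(\bR)$ acts on $\tM$, commutes with $\Gamma$, and acts linearly on the pair $(x,y)$. We will use the elements
\[
g_t(x,y)=(e^tx,e^{-t}y),\quad u_s(x,y)=(x+sy,y),\quad j(x,y)=(y,-x),
\]
lifted along one-parameter subgroups. Note that $jg_{-t}=g_tj$. An element of $\tGL$ is \emph{lower triangular} if it acts on the first coordinate by a scalar.

\head{Reductions.}
Call a measurable map from $\tM$ to a $\Gamma$-space \emph{invariant} if it is $\Gamma$-equivariant and constant on $\tGL$-orbits. A map that is preserved a.e.\ by each element of a Lie group can be made strictly invariant on an invariant conull set \cite[Proposition B.5]{Zim}, and we always do this.

A \emph{reduction} of $V$ to a real algebraic subgroup $A\subset\GL(V)$ is an invariant map $\tM\to\GL(V)/A$. Equivalently, it is a measurable choice of bases in which the cocycle takes values in $A$. The algebraic hull is the minimal $A$ admitting a reduction, and it is unique up to conjugacy \cite[Proposition 9.2.1]{Zim}. By Chevalley's theorem \cite[Proposition 3.1.4]{Zim}, every such $A$ is the stabilizer of a line in some algebraic representation of $\GL(V)$.

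\subsection{Two facts about the Teichm\"uller flow}
First, $\cM_1$ carries an $\SL_2(\bR)$-invariant ergodic probability measure $\mu$ in the Lebesgue class \cite{EM,EMM}. By the Howe--Moore theorem, $g_t$ is mixing for $\mu$.

Second, Forni proved that the top Lyapunov exponent $1$ on $H^1$ is simple, for any ergodic $g_t$-invariant probability measure \cite[\S2]{For}. To state this in relative cohomology, let $|\cdot|_m$ be the Avila--Gou\"ezel--Yoccoz norm on $H^1_{rel}$ \cite{AGY}. It is continuous in $m$ and $\Gamma$-equivariant, and it changes by a bounded factor in unit time, so the Oseledets theorem applies. The bundle $\ker p$ is trivial and contributes only zero exponents. Thus in the splitting
\begin{equation}\label{E:gap}
H^1_{rel}=\bR x\oplus\bR y\oplus T^\perp,
\end{equation}
the class $x$ has exponent $-1$, the class $y$ has exponent $1$, and all exponents on $T^\perp$ lie in $(-1,1)$. In particular, for a.e.\ $m\in\tM_1$,
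\begin{equation}\label{E:contract}
\lim_{t\to+\infty}e^{-t}|v|_{g_tm}=0\qquad\text{whenever }\ip xv=0.
\end{equation}

\section{Spans along stable leaves}\label{S:spans}

\subsection{Setup}
In this section and the next, $W$ is a finite-dimensional real representation of $\Gamma$, and $L:\tM\to\mathbb P(W)$ is an invariant map. Using a partition of unity, choose a continuous $\Gamma$-equivariant family of Euclidean norms $\|\cdot\|_m$ on $W$. Also fix one Euclidean norm $\|\cdot\|$.

A \emph{box} is an open subset of $\tM$ that the periods identify with a product $X\times Y$ of bounded convex open subsets of $E$. Let $\pi:\tM\to\tM_1$ be the submersion that divides $y$ by the area. It changes neither $x$ nor $L$.

Given a box, choose $x\in X$ and $y_0,y_1,\ldots\in Y$ independently and uniformly at random, and put $m_i=\pi(x,y_i)$. These are random points on a common stable leaf. Fix a Borel set $\cF\subset\tM_1$ meeting each $\Gamma$-orbit once. Choose $\gamma_t\in\Gamma$, depending measurably on $m_0$, with $\gamma_tg_tm_0\in\cF$, and set
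\[
m_i^t=\gamma_tg_tm_i .
\]
Then $L(m_i^t)=\gamma_tL(m_i)$, and for fixed $t$ the points $m_i^t$ all have the same first coordinate.

\begin{lem}[Hopf argument]\label{L:hopf}
Fix $i$. For each $\epsilon>0$, some compact set contains $m_0^t$ and $m_i^t$ with probability at least $1-\epsilon$ for all large $t$. If $f$ is a measurable map from $\tM_1$ to a separable metric space, then the distance from $f(m_0^t)$ to $f(m_i^t)$ tends to $0$ in probability as $t\to+\infty$.
\end{lem}

\begin{proof}
The image of $m_i$ in $\cM_1$ has law $\varphi\mu$ for some $\varphi\in L^1(\mu)$. The images of $m_0^t$ and $m_i^t$ then have law $(\varphi\circ g_{-t})\mu$, which is absolutely continuous with respect to $\mu$ uniformly in $t$. Since $m_0^t\in\cF$, it lies with high probability in a compact set $K$ independent of $t$.

The points $m_0$ and $m_i$ are joined by a straight segment with displacement $(0,v)$, where $\ip xv=0$. So $m_0^t$ and $m_i^t$ are joined by a straight segment with displacement $(0,e^{-t}\gamma_tv)$. The norm of this vector at $m_0^t$ is $e^{-t}|v|_{g_tm_0}$, which tends to $0$ almost surely by \eqref{E:contract}. A short segment starting in $K$ stays in one period chart. Hence the distance from $m_0^t$ to $m_i^t$ tends to $0$ in probability, and with high probability both points lie in a compact neighborhood $K'$ of $K$.

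By Lusin's theorem, $f$ is uniformly continuous on a compact subset of $K'$ whose complement in $K'$ has arbitrarily small measure. By uniform absolute continuity, both points lie in this subset with high probability.
\end{proof}

\subsection{The span has constant rank}

\begin{prop}\label{P:span}
There are an integer $d$ and a measurable $\Gamma$-equivariant map $\Xi$ from $\tM$ to the $d$-planes in $W$ with the following properties.
\begin{enumerate}
\item[(i)] In each box, $\Xi$ agrees a.e.\ with a function $\xi(x)$, and
\[
\xi(x)=L(x,y_1)\oplus\cdots\oplus L(x,y_d)\quad\text{for a.e.\ }(x,y_1,\ldots,y_d).
\]
In particular, for a.e.\ $x$, no proper subspace of $\xi(x)$ contains $L(x,y)$ for a positive measure set of $y$.
\item[(ii)] Lower triangular elements preserve $\Xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d$ be the largest integer such that, in some box $U$, the lines $L(m_1),\ldots,L(m_d)$ are linearly independent with positive probability. Call this event $I$. We claim that in every box, $d$ such lines are independent almost surely.

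Suppose this fails in a box $U'$. By symmetry and Fubini, there are $y_1',\ldots,y_{d-1}'$ such that
\[
L(x,y)\subset L(x,y_1')+\cdots+L(x,y_{d-1}')
\]
on a positive measure subset of $U'$. Applying $\pi$, we get a positive measure set $\Omega\subset\tM_1$ such that the lines $L(m)$, for $m\in\Omega$ with any given first coordinate, span a space of dimension less than $d$. After translating by $\Gamma$ and shrinking, we may assume $\Omega\subset\cF$.

Return to the random points in $U$. By mixing,
\[
\Prob(I\text{ and }m_0^t\in\Omega)\to\Prob(I)\,\mu(\Omega)>0.
\]
Apply Lemma~\ref{L:hopf} to the indicator function of $\Omega$. For large $t$, with positive probability, $I$ holds and all of $m_1^t,\ldots,m_d^t$ lie in $\Omega$. The lines $\gamma_tL(m_i)$ are then both independent and dependent. This proves the claim.

By maximality of $d$, in any box the sum of $d$ generic lines $L(x,y_i)$ contains $L(x,y)$ for a.e.\ $y$. So the sum depends only on $x$, and we call it $\xi(x)$. It is unchanged on passing to a smaller box. Hence the functions $\xi$ agree on overlaps and define $\Xi$. An element of $\Gamma$, or a lower triangular element, maps a small box into a box and takes generic tuples with a common first coordinate to such tuples. This gives equivariance and (ii).
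\end{proof}

\subsection{Two spans meet in the line}

\begin{prop}\label{P:meet}
If $h\in\tGL$ is not lower triangular, then
\[
\Xi(m)\cap\Xi(hm)=L(m)\qquad\text{for a.e.\ }m.
\]
\end{prop}

\begin{proof}
Write $h=h_1jh_2$ with $h_1,h_2$ lower triangular. By Proposition~\ref{P:span}(ii), it is enough to treat $h=j$ and to work on $\tM_1$. We will see that the part of $\Xi$ transverse to $L$ is contracted in the future, while that of $\Xi\circ j$ is contracted in the past.

Each norm on $W$ induces one on $\Hom(L(m),W/L(m))$. Define a function on $\cM_1$ by
\[
\kappa_t(m)=\sup\big\{\|\phi\|_{g_tm}:\ \phi\in\Hom\big(L(m),\Xi(m)/L(m)\big),\ \|\phi\|_m\le1\big\}.
\]

\head{Step 1: $\kappa_t\to0$ in measure as $t\to+\infty$.}
Countably many boxes cover $\tM$, so it suffices to show that $\kappa_t(m_0)\to0$ in probability in each box. Let $w_i$ span $L(m_i)$, with $\|w_i\|=1$. Almost surely $w_1,\ldots,w_d$ is a basis of $\Xi(m_0)=\xi(x)$. Testing on the maps $w_0\mapsto w_i$ gives
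\[
\kappa_t(m_0)\le C\max_{1\le i\le d}\ \frac{\|w_i\|_{g_tm_0}}{\|w_0\|_{g_tm_0}}\,\sin\theta_i(t).
\]
Here $C$ is a finite random variable that does not depend on $t$, and $\theta_i(t)$ is the angle between $w_0$ and $w_i$ for the norm at $g_tm_0$. This is also the angle between $L(m_0^t)$ and $L(m_i^t)$ for the norm at $m_0^t$, so it tends to $0$ in probability by Lemma~\ref{L:hopf}.

It remains to see that the ratio of norms is bounded in probability. By the first assertion of Lemma~\ref{L:hopf}, we may compute it at $g_tm_i$ instead of $g_tm_0$. The advantage is that this norm does not depend on $y_0$. Let $M$ be its maximum on the $\|\cdot\|$-unit sphere of $\xi(x)$. Diagonalizing one Euclidean norm with respect to the other, we find a $\|\cdot\|$-unit functional $\lambda$ on $\xi(x)$ such that $\|w\|_{g_tm_i}\ge M|\lambda(w)|$ for all $w\in\xi(x)$. So the ratio is at most $1/|\lambda(w_0)|$, where $\lambda$ depends only on $x$, $y_i$, and $t$.

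For a.e.\ $x$, Proposition~\ref{P:span}(i) says that $\Prob(\lambda(w_0)=0\mid x)=0$ for every unit functional $\lambda$. The set of unit functionals is compact, so
\[
\sup_\lambda\ \Prob\big(|\lambda(w_0)|<\epsilon\mid x\big)\to0\qquad\text{as }\epsilon\to0.
\]
Integrating over $x$ bounds the ratio in probability, uniformly in $t$.

\head{Step 2: reversing time.}
Define $\kappa_t'(m)$ in the same way as $\kappa_t(m)$, but with $\Xi(jm)$ in place of $\Xi(m)$ and $g_{-t}$ in place of $g_t$. This is $\kappa_t(jm)$ for the family of norms $m\mapsto\|\cdot\|_{j^{-1}m}$. So $\kappa_t'\to0$ in measure by Step 1.

The space $\Xi(m)\cap\Xi(jm)$ contains $L(m)$ and is $g_t$-invariant. Wherever it is larger than $L(m)$, take a nonzero $\phi$ with values in the quotient. Then
\[
1=\frac{\|\phi\|_{g_tm}}{\|\phi\|_m}\cdot\frac{\|\phi\|_m}{\|\phi\|_{g_tm}}\le\kappa_t(m)\,\kappa_t'(g_tm).
\]
Since $g_t$ preserves $\mu$, the right side tends to $0$ in measure. Hence such $m$ form a null set.
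\end{proof}

\section{Polynomiality}\label{S:poly}

\subsection{Setup}
The element $j$ carries a box $X\times Y$ onto a box $Y\times(-X)$. So on $X\times Y$, the map $\Xi\circ j$ is a.e.\ a function $\eta(y)$, and Proposition~\ref{P:span}(i) holds for $\eta$ with the roles of $x$ and $y$ exchanged. By Proposition~\ref{P:span}(ii), we may take $\eta$ to be constant along rays from the origin. Proposition~\ref{P:meet}, applied to $j$ and to $u_s$ with $s\ne0$, gives
\begin{align}
L(x,y)&=\xi(x)\cap\eta(y),\label{E:xy}\\
L(x,y)&=\xi(x)\cap\xi(x+sy)\qquad\text{when }x+sy\in X,\label{E:shear}
\end{align}
for a.e.\ $(x,y)$ in the box. A \emph{section of $\Lambda^d\xi$} will mean a function $a:X\to\Lambda^dW$ with $a(x)\in\Lambda^d\xi(x)$ a.e., and similarly for $\eta$.

\head{Intersection is bilinear.}
For a functional $\alpha$ on $\Lambda^{2d-1}W$, define a bilinear map $B_\alpha:\Lambda^dW\times\Lambda^dW\to W$ by
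\[
B_\alpha(a,\,b_1\wedge\cdots\wedge b_d)=\sum_{i=1}^d(-1)^{i-1}\alpha\big(a\wedge b_1\wedge\cdots\wedge\widehat{b_i}\wedge\cdots\wedge b_d\big)\,b_i .
\]
Suppose $a$ and $b$ represent $d$-planes whose intersection is a line. Choosing $b_1$ in that line leaves only the first term of the sum. Thus $B_\alpha(a,b)$ lies in the line for every $\alpha$, and is nonzero for some $\alpha$.

\subsection{From measurable to smooth}

\begin{lem}\label{L:smooth}
For every $k\ge0$ and every box, $\Lambda^d\xi$ has a section of class $C^k$ that is not identically zero.
\end{lem}

\begin{proof}
Let $\cA_k$ be the space of functions on $E$ whose Fourier transform satisfies $\int(1+|\zeta|)^k|\hat f(\zeta)|\,d\zeta<\infty$. It contains $C_c^\infty$ and is contained in $C^k$. It is closed under products, because $1+|\zeta+\zeta'|\le(1+|\zeta|)(1+|\zeta'|)$. We show by induction on $k$ that every box $X\times Y$ has a nonzero section that is compactly supported in $X$ and has components in $\cA_k$.

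We are free to shrink the box, so assume that $u_{-1}$ carries it into a box of the form $(X-Y)\times Y$. Let $\xi',\eta'$ be the functions attached to the new box. By \eqref{E:xy} and the invariance of $L$,
\[
L(x,y)=\xi'(x-y)\cap\eta'(y)\qquad\text{for a.e.\ }(x,y)\in X\times Y.
\]
If $k=0$, let $a$ be a measurable unit section of $\Lambda^d\xi'$, extended by zero. If $k\ge1$, let $a$ be the section of $\Lambda^d\xi'$ of class $\cA_{k-1}$ given by induction. Let $b$ be a measurable unit section of $\Lambda^d\eta'$ that is constant along rays. For $\psi\in C_c^\infty(Y)$, form the convolution
\[
\sigma_{\alpha,\psi}(x)=\int_YB_\alpha\big(a(x-y),b(y)\big)\,\psi(y)\,dy .
\]

We claim that $\sigma_{\alpha,\psi}$ is of class $\cA_k$. Its Fourier transform is bilinear in $\hat a$ and $\widehat{\psi b}$. For $k=0$ it is integrable, since both factors are in $L^2$. For $k\ge1$, write $n=\dim E\ge2$ and use polar coordinates, noting that $0\notin Y$:
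\[
\widehat{\psi b}(\zeta)=\int_{S^{n-1}}b(\theta)\int_0^\infty\psi(r\theta)\,r^{n-1}e^{-ir\zeta\cdot\theta}\,dr\,d\theta .
\]
Two integrations by parts bound the inner integral by $C(1+|\zeta\cdot\theta|)^{-2}$. Integrating over the sphere gives $|\widehat{\psi b}(\zeta)|\le C'(1+|\zeta|)^{-1}$, and the claim follows.

The integrand defining $\sigma_{\alpha,\psi}(x)$ lies in $L(x,y)$, so $\sigma_{\alpha,\psi}(x)\in\xi(x)$ for a.e.\ $x\in X$. By Fubini, there is a positive measure set of $x\in X$ for which $a(x-y)\ne0$ on a positive measure set of $y\in Y$. For almost every such $x$, the vectors $\sigma_{\alpha,\psi}(x)$ span $\xi(x)$, even if $(\alpha,\psi)$ is restricted to a fixed countable dense set. Indeed, a functional that kills them all must kill $L(x,y)$ for a positive measure set of $y$, and so it kills $\xi(x)$ by Proposition~\ref{P:span}(i).

Hence the wedge product of some $d$ of the functions $\sigma_{\alpha,\psi}$ is a nonzero section of $\Lambda^d\xi$ of class $\cA_k$. Multiplying by a suitable cutoff completes the induction.
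\end{proof}

\subsection{From smooth to polynomial}

\begin{lem}\label{L:poly}
In every box, $\Lambda^d\eta$ has a nonzero polynomial section.
\end{lem}

\begin{proof}
Let $r=\dim\Lambda^dW$, and let $a$ be a nonzero $C^r$ section of $\Lambda^d\xi$. For $0\le k\le r$, let $J_k(x)\subset\Lambda^dW$ be the span of the partial derivatives of $a$ at $x$ of order at most $k$. The dimensions of these spaces are lower semicontinuous, so there is a ball $X'\subset X$ on which they are all constant and $a$ does not vanish. The $r+1$ dimensions lie between $1$ and $r$, so $J_k=J_{k+1}$ on $X'$ for some $k<r$. Then $J_k$ is a $C^1$ subbundle closed under differentiation. It is therefore a constant subspace $J$, and $J$ contains $a(X')$.

By \eqref{E:shear} and Fubini, for a.e.\ $(x,y)\in X'\times Y$ and a.e.\ small $s$, the vectors $a(x)$ and $a(x+sy)$ represent planes meeting exactly in $L(x,y)$. By continuity, $B_\alpha(a(x),a(x+sy))\in L(x,y)$ for all small $s$. Differentiating $i\le r$ times at $s=0$ gives
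\[
P_x(y):=B_\alpha\big(a(x),\,D^ia(x)(y,\ldots,y)\big)\in L(x,y)
\]
for a.e.\ $(x,y)\in X'\times Y$. The left side is a polynomial in $y$.

Since $B_\alpha(a(x),a(x+sy))$ is sometimes nonzero, there are $x_0\in X'$ and $\alpha$ such that $B_\alpha(a(x_0),\cdot)$ does not vanish on $J$. By polarization, $J$ is spanned by the vectors $D^ia(x_0)(y,\ldots,y)$ with $i\le k$ and $y\in E$. So for some $i$, the polynomial $P_x$ is nonzero for $x=x_0$, and hence for all $x$ near $x_0$.

Choose generic $x_1,\ldots,x_d$ near $x_0$. Then $\eta(y)=\bigoplus_lL(x_l,y)$ for a.e.\ $y\in Y$, so $P_{x_1}\wedge\cdots\wedge P_{x_d}$ is the required section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
Apply Lemma~\ref{L:poly} to a box and to its image under $j$. Since $j^2$ is lower triangular, this gives nonzero polynomial sections $b$ of $\Lambda^d\eta$ and $a$ of $\Lambda^d\xi$. By \eqref{E:xy}, for some $\alpha$ the polynomial $B_\alpha(a(x),b(y))$ is nonzero and spans $L$ a.e.\ in the box. The polynomials obtained from overlapping boxes have zero wedge product on an open set, and hence on all of $E\times E$. As $\tM$ is connected, any one of them spans $L$ a.e.\ on $\tM$.
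\end{proof}

\section{Monodromy}\label{S:mono}

Let $G$ be the Zariski closure of monodromy on $H^1_{rel}$, and let $\fg$ be its Lie algebra. The group $G$ preserves $E$, $\ker p$, and the intersection form. For $u\in E$, define $N_u\in\End(H^1_{rel})$ by $N_uv=\ip uv\,u$.

\begin{prop}\label{P:transv}
For every $u\in E$, we have $N_u\in\fg$.
\end{prop}

\begin{proof}
First we find $Z\in\fg$ such that the quadratic form $\ip u{Zu}$ is not identically zero on $E$. The bilinear form $\ip u{Zv}$ is symmetric. So if there were no such $Z$, then $\fg$ would act trivially on $E/(E\cap E^\perp)$. The group $G$ has finitely many components, so it would preserve a norm on this quotient. The norm of $x$ would then be a positive function on $\cM_1$ that $g_t$ multiplies by $e^t$, contradicting Poincar\'e recurrence.

By \eqref{E:gap}, the Oseledets subspace of $\End(H^1_{rel})$ with exponent $2$ is the line $\Hom(\bR x,\bR y)=\bR N_y$. At a point of $\tM_1$, the component of $Z$ in this line is $-\ip x{Zx}N_y$, which is nonzero a.e. Since $\fg$ is a flat subbundle of $\End(H^1_{rel})$, it is the sum of its intersections with the Oseledets subspaces. Therefore $N_y\in\fg$ at a.e.\ point of $\tM_1$. These $y$ fill a positive measure subset of $E$, and $N_u$ is polynomial in $u$, so $N_u\in\fg$ for all $u\in E$.
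\end{proof}

Polarizing, we see that for all $u,w\in E$ the Lie algebra $\fg$ contains
\[
Z_{u,w}:v\mapsto\ip uv\,w+\ip wv\,u .
\]
Let $z=(x,y)\in E\times E$ satisfy $\ip xy\ne0$, and let $T$ be the span of $x$ and $y$. The tangent space to the $\GL_2(\bR)$-orbit of $z$ is $T\times T$. Modulo this space,
\begin{equation}\label{E:tangent}
Z_{x,w}\,z\equiv\ip xy\,(0,w),\qquad Z_{y,w}\,z\equiv-\ip xy\,(w,0).
\end{equation}

\section{Computing the algebraic hull}\label{S:hull}

\subsection{Setup}
Let $V$ be a flat subbundle of $H^1_{rel}$ or of $H^1$. The group $G$ acts on $V$ through a subgroup of $G_V$. Suppose that $\ip uv\ne0$ for some $u\in E$ and $v\in V$. This then holds for generic $u$, and $N_uv\in V$ by Proposition~\ref{P:transv}. So $V$ contains $E$, or $p(E)$ in the absolute case. We can therefore define a $\Gamma$-equivariant map $q:E\to V$ as follows.
\begin{itemize}
\item If $\ip EV\ne0$ and $V\subset H^1_{rel}$, let $q$ be the inclusion.
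\item If $\ip EV\ne0$ and $V\subset H^1$, let $q$ be the restriction of $p$.
\item If $\ip EV=0$, let $q=0$.
\end{itemize}
In the first two cases $V$ contains the tautological plane, which is $q(T)$. In the third case it does not, because $\ip xy\ne0$. In all three cases, the formula for $Z_{u,w}$ shows that
\begin{equation}\label{E:trivial}
Z_{u,w}\text{ acts as zero on }V\text{ whenever }w\in\ker q.
\end{equation}
Let $T_m$ be the tautological plane at $m\in\tM$, and let $S_m$ be the stabilizer of $q(T_m)$ in $G_V$. When $q=0$ we have $S_m=G_V$. So both assertions of Theorem~\ref{T:hull} say that $A_V$ is $S_m$.

\begin{proof}[Proof of Theorem~\ref{T:hull}]
By \eqref{E:tangent}, the orbits of $G\times\GL_2(\bR)$ on pairs with $\ip xy\ne0$ are open. Since $\tM$ is connected, its periods lie in one orbit. Hence the spaces $q(T_m)$ lie in one $G_V$-orbit, and the groups $S_m$ are all conjugate to one of them, say $S$. The map $m\mapsto q(T_m)\in G_V/S$ is a reduction to $S$.

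Conversely, let $\sigma:\tM\to\GL(V)/A$ be any reduction. Chevalley's theorem embeds $\GL(V)/A$ in $\mathbb P(W)$ for an algebraic representation $W$ of $\GL(V)$, so $\sigma$ becomes an invariant line $L$. It suffices to prove that $S_m$ fixes $L(m)$ for a.e.\ $m$, since then $A$ contains a conjugate of $S$.

By Theorem~\ref{T:poly}, $L$ is spanned a.e.\ by a polynomial $P:E\times E\to W$. Invariance of $L$ gives the polynomial identity
\begin{equation}\label{E:equiv}
P(ghz)\wedge gP(z)=0
\end{equation}
for $g\in\Gamma$ and $h\in\GL_2^+(\bR)$. By Zariski density, it holds for all $g\in G$ and $h\in\GL_2(\bR)$.

Differentiate \eqref{E:equiv} at the identity, using \eqref{E:tangent} and \eqref{E:trivial}. We find that the rational map $[P]$ to $\mathbb P(W)$ has zero derivative along $\ker q\times\ker q$. So it factors through $q\times q$. In other words, $L$ is spanned a.e.\ by $\bar P(qx,qy)$, for a polynomial $\bar P$ on $q(E)\times q(E)$.

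As before, $\bar P$ satisfies \eqref{E:equiv} for $g\in\Gamma$ and $h\in\GL_2^+(\bR)$. Now $\Gamma$ acts on both the source and the target of $\bar P$ through $\GL(V)$, so the identity extends to all $g\in G_V$ and $h\in\GL_2(\bR)$.

Let $m$ be a point where $\bar P(\bar z)$ spans $L(m)$, with $\bar z=(qx,qy)$, and let $g\in S_m$. Either $\bar z=0$, or $\bar z$ and $g\bar z$ are two bases of the plane $q(T_m)$. In both cases there is $h\in\GL_2(\bR)$ with $gh\bar z=\bar z$. Then \eqref{E:equiv} reads $\bar P(\bar z)\wedge g\bar P(\bar z)=0$, so $g$ fixes $L(m)$.
\end{proof}

\end{document}
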